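\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\Abo}{\mathring{\bar{A}}}
\newcommand{\Hb}{\bar{H}}
\newcommand{\nb}{\bar{\nabla}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LipRad}{\operatorname{LipRad}}

\title{Complete surfaces in $\HH^n$ with finite weighted energy:\\
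the optimal weight and the exact boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexakis and Mazzeo showed that the ideal boundary of a Willmore surface in $\HH^3$ is controlled in $C^1$ wherever its trace-free energy, weighted by the power $2p$ of a distance function, is small, provided $p>1$. We prove that this is true exactly when $p>1/2$. More generally, a doubling weight $w$ has this property if and only if $\int^\infty dt/w<\infty$, and we find the energy threshold up to a constant factor. The regularity theorem needs neither the Willmore equation nor any a priori boundary regularity, and it holds in every codimension and for every positive contact angle. We also show that a complete Willmore surface of finite total curvature has finite weighted energy if and only if the tangent of its boundary lies in an explicit weighted $H^{1/2}$ space.
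\end{abstract}

\section{Introduction}

A surface $Y$ in hyperbolic space carries the conformally invariant energy $\int_Y|\Ao|^2d\mu$, where $\Ao$ is the trace-free second fundamental form. For complete minimal surfaces in $\HH^3$ this energy and the Euler characteristic determine the renormalized area \cite{AM1}. In \cite{AM2}, Alexakis and Mazzeo studied what it says about the curve $\gamma=\del_\infty Y$. They fixed a finite set $\cO\subset Y$ of \emph{poles} and introduced
\[
\cE_p(Y)=\int_Y|\Ao|^2\,(\dist(\cdot,\cO)+5)^{2p}\,d\mu .
\]
Their main theorem concerns Willmore surfaces in $\HH^3$ which are $C^2$ up to the boundary and meet it orthogonally. If $p>1$ and $\cE_p$ is small in a half-ball, it bounds from below the scale on which $\gamma$ is a graph of small slope. Three questions are raised in their introduction. Is there an optimal weight? What is the optimal regularity that goes with finite weighted energy? Does the theory extend to other contact angles? We answer these questions here.

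The closest later work concerns the unweighted energy. Bishop \cite{B} proved that a plane Jordan curve bounds a minimal surface of finite total curvature and finite topology if and only if it is Weil--Petersson, that is, chord-arc with unit tangent in $H^{1/2}$. He also treats higher codimension and non-minimal surfaces of pointwise small curvature. Weil--Petersson curves can spiral, so $C^1$ regularity requires some weight. More recently, Martino \cite{M} has bounded the renormalized area in terms of the universal Liouville action of $\gamma$, and Gursky, Nguyen and Tyrrell \cite{GNT} have used an $\e$-regularity argument to prove a gap theorem for critical minimal surfaces. We know of no earlier improvement of the range $p>1$.

\medskip
\noindent{\bf Outline:} As in \cite{AM2}, we control the turning of the tangent by integrating curvature along vertical paths. Two things are different. First, we work on hyperbolic balls of fixed size and never reflect the surface across the boundary. In \S2 we show that a surface with small trace-free energy on such balls is close to a smooth model whose trace-free curvature is \emph{pointwise} bounded by the local energy. This replaces the Willmore equation. Second, the vertical integral is estimated by the Cauchy--Schwarz inequality, so the weight itself has to have integrable reciprocal, rather than its square root. These arguments give the $\e$-regularity theorems in \S3. Section 4 identifies the exact boundary regularity. In \S5 we construct minimal discs which twist about a geodesic at a prescribed rate, and these show that the results are sharp.

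\subsection{Notation and terminology}
We use the half-space model of $\HH^n$, $n\ge3$, with height function $x$. For $P\in\{x=0\}$, $B(P,R)$ is the open Euclidean half-ball. A \emph{surface} is a smooth immersion $F:\Sigma\to\HH^n$ of a connected, oriented, noncompact $2$-manifold without boundary. We call it \emph{complete} if $F$ is proper and its image is bounded in $\RR^n$. The ball in $\Sigma$ for the induced hyperbolic metric $g$ is $\cB_r(q)$. The functions $\log x$ and $\log|F-P|$ are $1$-Lipschitz for $g$.

Bars denote Euclidean quantities. The mean curvature $H$ is half the trace of $A$, and we represent it by the Euclidean vector with the same direction and length. Then
\begin{equation}\label{conf}
|\Ao|=x|\Abo|,\qquad H=x\Hb+\del_x^\perp,\qquad
\nb^\perp_XH=x\nb^\perp_X\Hb-\Abo(X,\nb x).
\end{equation}
A surface is \emph{Willmore} if $\Delta^\perp H+\sum_{ij}\langle H,\Ao_{ij}\rangle\Ao_{ij}=0$.

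A \emph{weight} is a positive nondecreasing function $w$ on $[0,\infty)$; we put $w(t)=w(0)$ for $t<0$. It is \emph{doubling} if $w(2t+1)\le Cw(t)$ for $t\ge0$, in which case $w(t+s)\le C(1+s)^Cw(t)$ for $s\ge0$. Given a set $\cO$ of $N\ge1$ poles, define
\[
\cE_w=\int|\Ao|^2\,w(\dist(\cdot,\cO))\,d\mu,\qquad
\Lambda=\Lambda(w)=\frac1{w(0)}+\int_0^\infty\frac{dt}{w(t)} .
\]
The energy $\cE_p$ corresponds to $w=(t+5)^{2p}$, for which $\Lambda<\infty$ exactly when $p>1/2$.

\subsection{Results}
We begin in the setting of \cite{AM2}, with the Willmore equation dropped and the codimension arbitrary. Let $\cM$ be the class of complete embedded surfaces $Y$ whose closure is an embedded $C^2$ surface with boundary $\gamma$, which meet $\{x=0\}$ orthogonally, and for which $\gamma$ has length $100\pi$. For $P\in\gamma$, let $Y'$ be the component of $Y\cap B(P,R)$ with $P$ in its closure, and let $\gamma'=\gamma\cap\overline{Y'}\cap\{|\cdot-P|<R\}$. The Lipschitz radius $\LipRad^\zeta_\gamma(Q)$ is the largest $M$ such that an arc of $\gamma$ through $Q$ is a graph over the interval $(-M,M)$ of its tangent line at $Q$, with all difference quotients less than $\zeta$ in norm.

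\begin{theorem}\label{sharp}
There are $\zeta_0,c>0$, depending only on $n$, such that the following hold for $0<\zeta\le\zeta_0$.
\begin{enumerate}
\item[(a)] Let $\Lambda(w)<\infty$, $Y\in\cM$, $P\in\gamma$ and $R\le1$. If $\cE_w(Y')\le c\,\zeta^2/(N\Lambda)$, then
\begin{equation}\label{liprad}
\LipRad^\zeta_\gamma(Q)\ge\zeta\,\frac{R-|P-Q|}{10}\qquad\text{for all }Q\in\gamma'.
\end{equation}
\item[(b)] Let $w$ be doubling. There is $C$, depending only on the doubling constant, such that for every $\e>C\zeta^2/(N\Lambda)$ some minimal disc $Y\in\cM$ in $\HH^3$, with $N$ poles, has $\cE_w(Y)<\e$ and violates \eqref{liprad} with $R=1$. If $\Lambda=\infty$, this holds for every $\e>0$.
\item[(c)] If $w$ is doubling and $\Lambda=\infty$, there are complete embedded minimal discs in $\HH^3$ with arbitrarily small $\cE_w$ whose boundary is a Jordan curve with no tangent line at some point.
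\end{enumerate}
\end{theorem}

Thus \cite[Theorem 1.1]{AM2} holds if and only if $p>1/2$. For $1/2<p\le2$ the best threshold is comparable to $(2p-1)\zeta^2/N$. It does not depend on the topology or on the total energy.

Part (a) comes from a local theorem in which no weight appears and nothing is assumed about the boundary. For a surface in $B(P,R)$, put
\[
a(s)=\sup\big\{\|\Ao\|_{L^2(\cB_1(q))}:\ s/2<x(q)<2s\big\}
\]
(with $\sup\emptyset=0$), and
\[
\eta=\int_0^Ra(s)\,\frac{ds}s,\qquad
\omega(h)=\int_0^R\min\Big\{1,\frac hs\Big\}\,a(s)\,\frac{ds}s .
\]
If $\eta<\infty$, then $\omega\le\eta$ and $\omega(h)\to0$ as $h\to0$.

\begin{theorem}\label{local}
For each $n\ge3$ and $k\in(0,1)$ there are $c,r,\kappa,C>0$ with the following property. Let $F:\Sigma\to B(P,R)$ be a surface which is proper in $B(P,R)$ and has $\sup|F-P|=R$. Suppose that $\eta\le c$, and that the mean value of $|H|$ on $\cB_1(q_0)$ is at most $k$ for one point $q_0\in F^{-1}(B(P,cR))$.

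Then there are Euclidean coordinates $(x,y,z)\in\RR\times\RR\times\RR^{n-2}$ centered at $P$, a function $u\in C^1([0,rR]\times[-rR,rR];\RR^{n-2})$, and a diffeomorphism $\Phi$ from $(0,rR)\times(-rR,rR)$ onto an open subset of $\Sigma$ containing the component of $q_0$ in $F^{-1}(B(P,rR/2))$, such that
\[
E(x,y):=F(\Phi(x,y))-(x,y,u(x,y))\quad\text{satisfies}\quad|E|\le Cx\,a(x).
\]
The ideal boundary of this sheet is the graph of $f=u(0,\cdot)$. We have $|f'|\le1/100$ and
\begin{equation}\label{modulus}
|f'(y)-f'(y')|\le\kappa\,\frac{|y-y'|}R+C\,\omega(|y-y'|).
\end{equation}
If $k\le1/100$ one may take $\kappa=8$. If $F$ is Willmore, then also $|DE|\le Ca(x)^{1/2}$, and the sheet itself is $C^1$ up to the boundary.
\end{theorem}

By \eqref{conf}, if the surface is $C^2$ up to the boundary near $P$ and meets it at an angle $\theta>0$, then $|H|\to\cos\theta$ at $P$, so the hypothesis on $H$ holds for any $k>\cos\theta$. A horosphere has $\eta=0$, $|H|=1$ and a single ideal point, so $k<1$ cannot be relaxed.

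Smallness of the energy is automatic away from the poles.

\begin{corollary}\label{poles}
Let $\Lambda(w)<\infty$, and let $F$ be a complete surface with $\int|H|^2d\mu<\infty$ and $\cE_w\le M$ which has no pole in $B(P,R_0)$. There is $R>0$, depending only on $n,w,M,R_0$, such that Theorem~\ref{local} applies to the component of $q_0$ in $F^{-1}(B(P,R))$, for every $q_0\in F^{-1}(B(P,cR))$ of sufficiently small height. The modulus of continuity of $f'$ depends only on the same data.
\end{corollary}

For a fixed surface, then, there are no exceptional boundary points. Along a sequence with $\cE_w$ bounded and convergent poles, the boundary arcs are precompact in $C^1$ away from the at most $N$ limits of the poles, however large the bound is. In \cite{AM2} a further set of points of energy concentration had to be excluded.

Our last theorem covers all doubling weights, whether or not $\Lambda$ is finite. For a closed rectifiable curve with unit tangent $T$, regarded as a periodic function of arclength, put
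\[
[T]_w^2=\iint_{|t-t'|<1}\frac{|T(t)-T(t')|^2}{|t-t'|^2}\;w\Big(\log\frac1{|t-t'|}\Big)\,dt\,dt',
\]
where $t$ runs over one period.

\begin{theorem}\label{trace}
Let $F$ be a complete surface with $\int|A|^2d\mu<\infty$. Then $\Sigma$ is the interior of a compact surface, to which $F$ extends continuously, and each boundary circle is mapped to a locally injective rectifiable curve. Let $w$ be doubling.
\begin{enumerate}
\item[(a)] If $\cE_w<\infty$, then $[T]_w<\infty$ for each of these curves.
\item[(b)] If $F$ is Willmore, the converse holds.
\end{enumerate}
\end{theorem}

Combining this with Bishop's theorem gives the following. A plane Jordan curve bounds a complete Willmore surface in $\HH^3$ with finite total curvature and finite $\cE_w$ if and only if it is chord-arc and $[T]_w<\infty$, and the surface can then be chosen minimal.

\section{Some interior lemmas}

In this section we replace a surface of small trace-free energy by a smooth model. We first construct isothermal charts where the total curvature is small, and compare the surface with a round sphere in each chart. We then patch the spheres together. Finally, we use the patched surface to show that small trace-free energy forces small total curvature at a definite scale. Constants depend only on $n$. We write $\DD_t=\{|\xi|\le t\}\subset\CC$ and $\iota(\xi)=(\xi,0)\in\CC\times\RR^{n-2}=\RR^n$.

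\subsection{Isothermal charts}
The first lemma is of a well-known type \cite{MS,H,SZ}. We include a proof because we assume nothing about area or topology. The use of level sets of the Green function follows Topping's proof of Wente's inequality \cite{T}.

\begin{lemma}\label{chart}
Suppose that the ball $B\subset\Sigma$ of radius $2$ about $q$ for the metric $\bar g$ has compact closure, and that $\int_B|\Ab|^2d\bar\mu\le\e$, where $\e$ is sufficiently small. Then there is a holomorphic embedding $\psi:\DD_1\to B$ with $\psi(0)=q$, $\psi^*\bar g=e^{2\lambda}|d\xi|^2$ and $|\lambda|\le\pi\e$, such that $\|F\circ\psi-\iota\|_{W^{2,2}}\le C\sqrt\e$ after a rigid motion.
\end{lemma}

\begin{proof}
Take a closed curve in $\Sigma$, and let $l$ be the integral of $|\Ab|$ along it. Let $e_1,e_2$ be a parallel orthonormal tangent frame along the curve. Their derivatives in $\RR^n$ are normal and bounded by $|\Ab|$. So each $e_i$ moves by at most $l$, and
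\[
\tfrac d{dt}\langle e_1(t),e_2(0)\rangle=\langle e_1'(t),e_2(0)-e_2(t)\rangle .
\]
The holonomy angle $\theta\in[-\pi,\pi]$ therefore satisfies $|e^{i\theta}-1|\le l$ and $|\sin\theta|\le l^2$, whence $|\theta|\le\pi l^2$. If $\Omega'\subset B$ is a compact smooth domain, $\int_{\Omega'}\bar K$ is congruent modulo $2\pi$ to the sum of the holonomy angles of its boundary curves, and its modulus is at most $\e/2$. Hence
\begin{equation}\label{iso}
\Big|\int_{\Omega'}\bar K\,d\bar\mu\Big|\le\pi\Big(\int_{\del\Omega'}|\Ab|\Big)^2 .
\end{equation}

Choose a compact connected smooth domain $\Omega\subset B$ containing the ball of radius $1.9$, and solve $-\bar\Delta v=\bar K$ in $\Omega$ with $v=0$ on $\del\Omega$. Let $\Gamma$ be the Dirichlet Green function with pole $p$. Since $\int_{\{\Gamma=t\}}|\nb\Gamma|=1$, \eqref{iso}, Cauchy--Schwarz and the coarea formula give
\[
|v(p)|=\Big|\int_0^\infty\!\!\int_{\{\Gamma>t\}}\bar K\,d\bar\mu\,dt\Big|
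\le\pi\int_0^\infty\!\!\int_{\{\Gamma=t\}}\frac{|\Ab|^2}{|\nb\Gamma|}\,dt\le\pi\e .
\]
Also $\int|\nb v|^2=\int v\bar K\le C\e^2$. The metric $e^{-2v}\bar g$ is flat. Its exponential map $\psi$ at $q$ is a local isometry on a neighbourhood of the square $S=[-1,1]^2$, and $\lambda=v\circ\psi$.

Suppose that $\psi$ is injective on the interior of $tS$, where $t\le1$. The second derivatives of $F\circ\psi$ are bounded by $C(|\Ab|+|\nabla\lambda|)$, so their $L^2(tS)$ norm is at most $C\sqrt\e$. The first derivative is everywhere within $C\e$ of an isometry. By the Poincar\'e and Sobolev inequalities, on any closed subsquare of side $l$ the map $F\circ\psi$ is within $C\sqrt\e\,l$ of an affine isometry. Any two points $\xi,\xi'\in tS$ lie in a subsquare of side at most $|\xi-\xi'|$, so $F\circ\psi$ is injective on the closed square $tS$. Then $\psi$ is injective on a slightly larger square. By continuity we may take $t=1$, and the $W^{2,2}$ estimate follows.
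\end{proof}

\subsection{Comparison with a round sphere}
The next lemma is a local form of the rigidity theorem of De Lellis and M\"uller \cite{DLM}; see \cite{LS} for closed surfaces in higher codimension. A M\"obius normalization is used for a similar purpose in \cite{BLM}. For a conformal immersion $F$ of a plane domain with conformal factor $e^\lambda$, put $V_F=e^{-2\lambda}F_\xi\in\CC^n$. Then
\begin{equation}\label{V}
\del_\xi V_F=e^{-2\lambda}\Abo(\del_\xi,\del_\xi),\qquad F_\xi=\frac{V_F}{2|V_F|^2}.
\end{equation}

\begin{lemma}\label{sphere}
Let $F:\DD_1\to\RR^n$ be a conformal immersion with $\|\lambda\|_{L^\infty}+\|F-\iota\|_{W^{2,2}}\le\tau$, where $\tau$ is sufficiently small, and let $\delta^2=\int|\Abo|^2d\bar\mu$. Then there is a conformal immersion $L$ of $\DD_{1/2}$ into a round $2$-sphere or a plane with
\[
\|F-L\|_{W^{2,2}(\DD_{1/2})}\le C\delta,\qquad\|L-\iota\|_{C^4(\DD_{1/2})}\le C\tau .
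\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the span of $1,\operatorname{Re}\xi,\operatorname{Im}\xi,|\xi|^2$. Evaluation at the four points $0,\pm\frac12,\frac i2$ is an isomorphism $\mathcal P\to\RR^4$. We claim that a real function $u$ which vanishes at these points satisfies
\begin{equation}\label{korn}
\|u\|_{W^{1,4}(\DD_1)}\le C\|u_{\xi\xi}\|_{W^{-1,4}(\DD_1)} .
\end{equation}
We use Ne\v cas' inequality on the disc, $\inf_{c\in\RR}\|\varphi-c\|_{W^{j,4}}\le C\|\nabla\varphi\|_{W^{j-1,4}}$ for $j=-1,0$; see \cite{AG}. Since $\Delta u$ is real and $\del_\xi\Delta u=4\del_{\bar\xi}u_{\xi\xi}$, the case $j=-1$ bounds $\Delta u-c$ in $W^{-1,4}$ by the right side of \eqref{korn}. The whole Hessian of $u-c|\xi|^2/4$ is then bounded in $W^{-1,4}$. The case $j=0$ now bounds $u-p$ in $W^{1,4}\subset C^0$ for some $p\in\mathcal P$. Evaluating at the four points bounds $p$, and \eqref{korn} follows.

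The normal components of infinitesimal M\"obius transformations along $\CC\times\{0\}$ fill out $\mathcal P\otimes\RR^{n-2}$. By the implicit function theorem, some M\"obius transformation within $C\tau$ of the identity moves the images under $F$ of the four points into $\CC\times\{0\}$. Composing with it preserves $\delta$, and changes the hypothesis and the conclusion only by constant factors. So we may assume that $F=(\phi,u)$, with $u$ vanishing at the four points.

By \eqref{V} and the $L^2$ estimate for the Cauchy transform, $V=V_F$ can be written as $Z+v$, with $Z$ antiholomorphic and $\|v\|_{W^{1,2}}\le C\delta\le C\tau$. Use the components
\[
V^+=e^{-2\lambda}\phi_\xi,\qquad V^-=e^{-2\lambda}(\bar\phi)_\xi,\qquad V^\perp=e^{-2\lambda}u_\xi,
\]
and likewise for $Z$ and $v$. Since $u_\xi=Z^\perp+v^\perp+(1-e^{-2\lambda})u_\xi$, \eqref{korn} gives $\|u\|_{W^{1,4}}\le C\delta+C\tau\|u\|_{W^{1,4}}$. Thus $\|V^\perp\|_{L^2}\le C\delta$. Next, $\|Z^+-1\|_{L^2}\le C\tau$, so $|Z^+-1|\le C\tau$ on $\DD_{7/8}$. Conformality reads
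\[
Z^+V^-=-v^+V^--V^\perp\cdot V^\perp,
\]
and $V$ is bounded, so $\|V^-\|_{L^2(\DD_{7/8})}\le C\delta$. The antiholomorphic functions $Z^-$ and $Z^\perp$ are therefore $O(\delta)$ in $C^1(\DD_{3/4})$.

Let $L=(\phi_0,0)$, where $\phi_0$ is holomorphic, $\phi_0'=1/\overline{Z^+}$ and $\phi_0(0)=\phi(0)$. The components of $V_L$ are $(Z^+,0,0)$, so $\|V_F-V_L\|_{W^{1,2}(\DD_{3/4})}\le C\delta$. Both fields are bounded above and away from zero, and $V_L$ is Lipschitz. The second identity in \eqref{V} now gives $\|F_\xi-L_\xi\|_{W^{1,2}(\DD_{3/4})}\le C\delta$. The bound for $L-\iota$ follows from that for $Z^+-1$.
\end{proof}

\subsection{The smooth model}
Fix a small $\e_1=\e_1(n)>0$. For $0<\sigma\le10^{-3}$, call $q\in\Sigma$ \emph{$\sigma$-flat} if $\cB_\sigma(q)$ has compact closure and $\int_{\cB_\sigma(q)}|\Ab|^2d\bar\mu\le\e_1$. At such a point, dilate $\RR^n$ by $3/(\sigma x(q))$. Lemma~\ref{chart} gives a chart $\psi_q:\DD_1\to\cB_\sigma(q)$ in which the hyperbolic length element is within one percent of $\frac\sigma3|d\xi|$. Lemma~\ref{sphere} gives an umbilic map $L_q$ on $\psi_q(\DD_{1/2})$. Norms near $q$ will be taken in this chart, after this dilation. The charts show that $\cB_t(q)$ has area comparable to $t^2$ for $t\le\sigma/4$. It follows that a ball of radius $M\sigma$ made up of $\sigma$-flat points is covered by $C(M)$ balls of radius $\sigma/100$.

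\begin{lemma}\label{model}
Let $U$ be an open set of $\sigma$-flat points, and put $\delta(q)=\|\Ao\|_{L^2(\cB_{2\sigma}(q))}$. There is a smooth immersion $G:U\to\HH^n$, for which heights and lengths agree with those for $F$ up to a factor less than $2$, such that at each $q\in U$
\begin{gather}
|F-G|\le C\sigma x\,\delta,\qquad \sigma x|\Abo_G|+(\sigma x)^2|\nb^\perp\Hb_G|\le C\delta,\label{m1}\\
\sigma|\Ao_G|+\sigma^2\big|\nabla|H_G|\big|\le C\delta,\qquad
\|H_F-H_G\|_{L^2(U\cap\cB_{\sigma/100}(q))}\le C\delta(q).\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Choose a maximal $\sigma/100$-separated set $\{q_j\}\subset U$. Transplant by $\psi_{q_j}$ a fixed cutoff function which equals $1$ on $\DD_{1/25}$ and is supported in $\DD_{1/20}$. These functions have bounded overlap, and their sum is at least $1$ on $U$. Divide by the sum to get a partition of unity $\chi_j$ on $U$. The transition maps are holomorphic, with derivatives of modulus close to $1$, so the $\chi_j$ are bounded in $C^3$ in the charts. Set $G=\sum_j\chi_jL_{q_j}$.

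Fix $q\in U$. If the support of $\chi_j$ meets $\cB_{\sigma/100}(q)$, then $L_{q_j}$ is defined on $\psi_q(\DD_{1/6})$, and $\|L_{q_j}-L_q\|_{W^{2,2}}\le C\delta'$ there, where $\delta'=\min\{\delta(q),\sqrt{\e_1}\}$. By \eqref{V}, $V_{L_{q_j}}-V_{L_q}$ is antiholomorphic, and hence $O(\delta')$ in $C^3(\DD_{1/10})$. By \eqref{V} again, so is $L_{q_j}-L_q$. Thus on $U\cap\cB_{\sigma/100}(q)$,
\[
\|G-L_q\|_{C^3}\le C\delta',\qquad\|F-G\|_{C^0}+\|F-G\|_{W^{2,2}}\le C\delta' .
\]
In particular $G$ is an immersion which is $C^1$-close to an isometry. Since $\Abo$ and $\nb^\perp\Hb$ vanish for $L_q$, undoing the dilation gives \eqref{m1}. The first bound in \eqref{m2} follows from \eqref{conf}. The second follows from \eqref{conf} and the pointwise bound $|\Hb_F-\Hb_G|\le C(|\nabla^2(F-G)|+|\nabla(F-G)|)$ in the chart.
\end{proof}

If $F$ is Willmore, we also use Rivi\`ere's $\e$-regularity theorem \cite[Theorem I.5]{R}. For a conformal Willmore immersion of $\DD_1$ with bounded conformal factor and small total curvature, it bounds all derivatives of the Gauss map, and hence of $F$, on $\DD_{1/2}$. Interpolation then gives
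\begin{equation}\label{will}
|dF-dG|\le C\delta^{1/2}\quad\text{in the charts.}
\end{equation}

\begin{proposition}\label{flat}
There are $\sigma_0,\delta_0>0$ such that $q$ is $\sigma_0$-flat whenever $\cB_{1/50}(q)$ has compact closure and $\|\Ao\|_{L^2(\cB_{1/50}(q))}\le\delta_0$.
\end{proposition}

\begin{proof}
For $p$ in the closure of $\cB_{1/100}(q)$, let $\rho(p)$ be the largest $\sigma\le10^{-3}$ for which $p$ is $\sigma$-flat. This is a positive $1$-Lipschitz function. Suppose that $\rho(q)<\sigma_0$, and put $M=1/(200\sigma_0)$. Let $p_0$ maximize $(\frac1{100}-\dist(p,q))/\rho(p)$; the maximum is at least $2M$. Then $\rho_0=\rho(p_0)\le\sigma_0$, and $\rho\ge\rho_0/2$ on $U=\cB_{M\rho_0}(p_0)$. Apply Lemma~\ref{model} on $U$ with $\sigma=\rho_0/2$.

By \eqref{conf}, $|\Ab|^2d\bar\mu\le(|\Ao|^2+4|H|^2+4)\,d\mu$. The left side has integral exactly $\e_1$ over $\cB_{\rho_0}(p_0)$, so \eqref{m2} gives
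\[
\e_1\le C\delta_0^2+C\rho_0^2\Big(1+\sup_{\cB_{\rho_0}(p_0)}|H_G|^2\Big).
\]
For small $\sigma_0$ and $\delta_0$ the supremum of $|H_G|$ is therefore at least $c_1/\rho_0$, with $c_1=c_1(n)$. By \eqref{m2}, throughout $U$ we have $|H_G|\ge(c_1-CM\delta_0)/\rho_0$ and $|\Ao_G|\le C\delta_0/\rho_0$. If $\delta_0$ is small in terms of $M$, the Gauss curvature of $G$ satisfies
\[
K_G=-1+|H_G|^2-\tfrac12|\Ao_G|^2\ge c_1^2/(8\rho_0^2)\quad\text{on }U.
\]
Since $\Sigma$ is connected and noncompact, $\del\cB_{M\rho_0/2}(p_0)$ is nonempty. A shortest path to it from $p_0$, in the metric of $G$, is a minimizing geodesic of length at least $M\rho_0/4$. For $M>40/c_1$ this contradicts the Bonnet--Myers estimate.
\end{proof}

From now on Lemma~\ref{model} is always applied with $\sigma=\sigma_0$.

\section{The $\e$-regularity theorems: a Dini condition controls the boundary}

We now prove Theorem~\ref{local} and deduce Theorem~\ref{sharp}(a) and Corollary~\ref{poles}. The model surface is studied by integrating \eqref{m1} and \eqref{m2} along curves. We follow a geodesic upward from $q_0$ to obtain a bound on $\Hb$, and then build the graph from the top down.

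We use one elementary fact about curves. Let $\alpha$ be a unit speed curve in $\HH^n$, defined on a compact interval, with curvature at most $1-m^2$, where $0<m\le1$. The function $\beta=1/x$ has ambient Hessian $\beta g$ and gradient of length $\beta$, so $\beta''\ge m^2\beta$ along $\alpha$. If $x$ attains its maximum $x_*$ on $\alpha$ at time $t_*$, comparison for $\beta'/\beta$ gives
\begin{equation}\label{curve}
|(\log x)'|\ge m\tanh(m|t-t_*|),\qquad x\le\frac{x_*}{\cosh m(t-t_*)} .
\end{equation}
In particular, $x$ is monotone on each side of $t_*$, and the Euclidean length of $\alpha$ is at most $\pi x_*/m$.

\subsection{Proof of Theorem~\ref{local}}
Normalize so that $P=0$ and $R=1$. Constants now depend on $n$ and $k$. We shall choose $r$ small, and then $c$ small in terms of $r$.

Since $\|\Ao\|_{L^2(\cB_1(q))}\le a(s)$ for all $s\in(x(q)/2,x(q))$, we have $a\le2\eta$, and $a(s)\to0$ as $s\to0$. If $|F(q)|<0.97$, then $\cB_{1/50}(q)$ has compact closure, so $q$ is $\sigma_0$-flat. Let $G$ be the model on $\{|F|<0.97\}$. It is proper over $B(0,0.95)$, since $|F-G|\le C\eta x$. For the rest of the proof, heights, curvatures and geodesics refer to $G$. We have $\delta\le a(x)$, so
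\begin{equation}\label{pt}
|\Ao|+\big|\nabla|H|\big|+x^2|\nb^\perp\Hb|\le Ca(x).
\end{equation}
Covering $\cB_1(q_0)$ by boundedly many small balls and using \eqref{m2} and \eqref{pt}, we also get $|H|(q_0)\le k+C\eta$. Put $k_1=k+(1-k)/100$ and $m=\sqrt{1-k_1}$.

\medskip
\noindent{\bf An ascending geodesic:} Because $\sup|F|=1$, there is a shortest path $\alpha$ from $q_0$ to $\{|G|=0.94\}$. Its curvature in $\HH^n$ is at most $|H|+|\Ao|$. On any initial arc where this is at most $k_1$, \eqref{curve} and $a\le2\eta$ give $\int a(x)\,dt\le C\eta$. By \eqref{pt}, then, $|H|+|\Ao|\le k+C\eta<k_1$ on that arc. By continuity these bounds hold on all of $\alpha$.

The Euclidean length of $\alpha$ is at least $0.93$, so its greatest height is $x_*\ge0.93\,m/\pi$. At the highest point, \eqref{conf} gives
\[
|\Hb|\le\kappa_0:=\frac{\pi(1+k_1)}{0.93\,m}.
\]
Note that $\kappa_0<3.49$ when $k\le1/100$. Let $q_1$ be the first point of $\alpha$ at height $x_1=mr/20$. The arc from $q_0$ to $q_1$ has Euclidean length at most $\pi r/20$, so it lies in $\{|G|\le r/4\}$. Integrating \eqref{pt} from the highest point down to $q_1$ gives $|\Hb|(q_1)\le\kappa_0+C\eta/r$. By \eqref{conf},
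\[
|\del_x^\perp|(q_1)\le k+C\eta+x_1|\Hb|(q_1)\le k_1 .
\]
Rotate the horizontal coordinates so that $\del_y$ is tangent at $q_1$. The tangent plane at $q_1$ is then a graph over the $xy$-plane, with slope at most $k_1/\sqrt{1-k_1^2}$.

\medskip
\noindent{\bf The graph:} Join the projection of $q_1$ to each point of $(0,r]\times[-r,r]$ by a horizontal segment followed by a vertical one. We lift these paths to $\Sigma$, starting at $q_1$, through the projection of $G$ to the $xy$-plane. Where this projection is a local diffeomorphism, write $G$ locally as a graph $z=u(x,y)$. Consider a lift along which
\begin{equation}\label{boot}
|Du-Du(q_1)|\le1/100 .
\end{equation}
It has Euclidean length at most $Cr$, so it stays in $\{|G|<0.9\}$. Put $b(x)=\int_x^1a(s)s^{-2}ds$, so that $\int_0^hb\,dx=\omega(h)$ for $h\le1$. Integrating \eqref{pt} along the lift gives $|\Hb|\le\kappa_0+C\eta/r+Cb(x)$. Hence
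\begin{equation}\label{hess}
|u_{ij}|\le(1+|Du|^2)^{3/2}\big(|\Hb|+|\Abo|\big)
\le(1+|Du|^2)^{3/2}\Big(\kappa_0+\frac{C\eta}r+Cb(x)+\frac{Ca(x)}x\Big).
\end{equation}
A second integration yields $|Du-Du(q_1)|\le C(r+\eta)$, which is at most $1/200$ once $r$ and $c$ are small. So \eqref{boot} persists, and by properness every path lifts completely.

The lifts depend continuously on the endpoint. They define a smooth map $\Phi$ on $(0,r]\times[-r,r]$ with $G\circ\Phi=(x,y,u(x,y))$. Its image is closed in $\Sigma$, and $|G|\ge r$ on the frontier of the image. Thus the image contains every connected subset of $\{|G|<r\}$ that meets it. In particular it contains $q_0$, and the component of $q_0$ in $\{|F|<r/2\}$. The bounds for $E$ and $DE$ are \eqref{m1} and \eqref{will}.

\medskip
\noindent{\bf The modulus of continuity:} The right side of \eqref{hess} is integrable in $x$. So $Du$ converges uniformly as $x\to0$, and $u$ is $C^1$ on the closed rectangle. Since $u_y(q_1)=0$, \eqref{boot} gives $|f'|\le1/100$.

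Let $h=|y-y'|$, and choose $s\in[h/3,h/2]$ with $a(s)\le C\omega(h)$. Note that $hb(s)\le3\omega(h)$. Integrate \eqref{hess} along the path through $(0,y)$, $(s,y)$, $(s,y')$ and $(0,y')$, which has length at most $2h$. This gives
\[
|f'(y)-f'(y')|\le2h\,\sup(1+|Du|^2)^{3/2}\,(\kappa_0+C\eta/r)+C\omega(h),
\]
which is \eqref{modulus}. If $k\le1/100$, then $|Du|\le1/25$, and the coefficient of $h$ is less than $8$ for small $c$. \qed

\subsection{From the weighted energy to the Dini condition}
Let $t_1,\dots,t_N$ be the logarithms of the heights of the poles, and let $d(t)=\min_i|t-t_i|$. The balls which enter the definition of $a(e^t)$ lie in the slab $|\log x-t|<2$, and on this slab $\dist(\cdot,\cO)\ge d(t)-2$. Hence $\int w(d(t)-2)\,a(e^t)^2dt\le4\cE_w$. Also $\int_\RR dt/w(d(t)-2)\le4N\Lambda$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\eta^2\le16\,N\Lambda\,\cE_w .
\end{equation}

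\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Let $R'=R-|P-Q|$, and let $\Sigma\subset Y'$ be the component of $Y\cap B(Q,R')$ with $Q$ in its closure.

We first check that $\Sigma$ reaches the outer hemisphere. If not, then $Y=\Sigma\subset B(Q,1)$. Integrating $\bar\Delta x$ and $\bar\Delta|F-Q|^2$ over $Y$, and using orthogonality, gives
\[
|\gamma|\le2\int|\Hb|\,d\bar\mu,\qquad\bar\mu(Y)\le\int|\Hb|\,d\bar\mu .
\]
Therefore $|\gamma|\le2\int|\Hb|^2d\bar\mu$. Since $\gamma$ is a geodesic of $\overline Y$, the Gauss--Bonnet theorem shows that the last quantity equals $4\pi\chi(Y)+\int|\Ao|^2d\mu\le4\pi+\Lambda\cE_w$. This contradicts $|\gamma|=100\pi$.

By \eqref{conf}, $H\to0$ at $\gamma$, and by \eqref{cs}, $\eta\le4\sqrt c\,\zeta$. So Theorem~\ref{local} applies in $B(Q,R')$, with $k=1/100$ and $q_0$ close to $Q$. The graph of $f$ is an arc of $\gamma$ through $Q$. Take $\zeta_0\le\min\{r,1/20\}$ and $c$ small. By \eqref{modulus}, for $|y|\le0.11\,\zeta R'$ the tangent of this arc makes an angle at most $0.88\,\zeta+C\eta\le0.9\,\zeta$ with the tangent at $Q$. As $\tan(0.9\,\zeta)<\zeta$ and $0.11\cos(0.9\,\zeta)>0.1$, this proves \eqref{liprad}.
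\end{proof}

\begin{proof}[Proof of Corollary~\ref{poles}]
Let $R\le R_0/2$. Each component of $F^{-1}(B(P,R))$ reaches the outer hemisphere, because $\Sigma$ is connected and contains the poles. On such a component $\dist(\cdot,\cO)\ge\log(R_0/2x)$, so the proof of \eqref{cs} gives
\[
\Big(\int_0^\rho a(s)\,\frac{ds}s\Big)^2\le4M\int_{\log(R_0/\rho)-3}^\infty\frac{dt}{w(t)},\qquad0<\rho\le R .
\]
Thus $\eta$ is small when $R$ is. The same inequality controls $\omega$, since $\omega(h)\le\int_0^{\sqrt{hR}}a\,ds/s+\eta\sqrt{h/R}$ for $h\le R$. Finally, Proposition~\ref{flat} bounds the area of $\cB_1(q_0)$ from below, so the mean of $|H|$ on this ball tends to zero with $x(q_0)$.
\end{proof}

\section{The exact regularity of the boundary curve}

This section contains the proof of Theorem~\ref{trace}. When $\Lambda=\infty$ the boundary need not be locally a graph, so we parametrize the ends by the gradient flow of the height instead. Part (a) is then a trace inequality, and part (b) is proved with barriers. Constants may depend on the surface and on $w$.

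We shall use the following fact. Suppose that $\varpi>0$ on $(0,1)$ satisfies $\varpi(s/t)\le Ct^{1/2}\varpi(s)$ for $t\ge1$, as $\varpi(s)=s$ and $\varpi(s)=w(\log\frac1s)$ both do. Then every $\varphi$ supported in $(0,1)$ satisfies
\begin{equation}\label{dil}
\|\varphi(t\,\cdot)\|_{L^2(\varpi\,ds)}\le Ct^{-1/4}\|\varphi\|_{L^2(\varpi\,ds)},\qquad t\ge1 .
\end{equation}

\subsection{Parametrizing the ends}
The function $e(q)=\|A\|_{L^2(\cB_1(q))}$ tends to zero with $x(q)$. So the model $G$ is defined near infinity, and $|A_G|\le Ce$ by \eqref{m2}. In this subsection and the next, heights and curvatures of points of $\Sigma$ refer to $G$, and $\delta$ and $e$ refer to $F$.

Fix a small $x_1$ such that $|A_G|\le1/100$ on $\{x\le x_1\}$. Apply \eqref{curve} to a shortest path from a point $q$ of this set to $\{x=x_1\}$. Its length is at least $\log(x_1/x(q))$, so there is $x_2<1$ such that $|\nb x|\ge1/2$ on $\{x\le x_2\}$. The level set $\{x=x_2\}$ is a finite union of circles, which we parametrize by Euclidean arclength $y$. The flow of $\nb x/|\nb x|^2$ gives coordinates $\Phi(s,y)$ on $\{x\le x_2\}$ with $x=s$. Write $\del_y(G\circ\Phi)=JT$, with $J>0$ and $|T|=1$.

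Integrating \eqref{m1} along a flow line gives
\[
|\Ab|(s,y)\le C\Big(1+\varphi(s)+\int_1^\infty\varphi(ts)\,\frac{dt}t\Big),\qquad\varphi(s)=\frac{\delta(s,y)}s\,1_{\{s\le x_2\}} .
\]
By \eqref{dil} and Minkowski's inequality, for either choice of $\varpi$,
\begin{equation}\label{hardy}
\int_0^{x_2}|\Ab|^2\,\varpi\,ds\le C+C\int_0^{x_2}\delta^2\,\varpi\,\frac{ds}{s^2}\qquad\text{for each }y.
\end{equation}
Next, $\del_s\log J=\langle\Ab(T,T),\del_x^\perp\rangle/|\nb x|^2$, and $|\del_x^\perp|\le Ce+s|\Hb|$ by \eqref{conf}. Hence
\[
|\del_s\log J|\le C\big(s|\Ab|^2+e^2/s\big).
\]
The ball $\cB_1(\Phi(s,y))$ lies in a slab of bounded logarithmic width about the height $s$, so $\int e^2ds/s\le C\int_\Sigma|A_F|^2d\mu$ on each flow line. Since $\delta\le e$, \eqref{hardy} with $\varpi=s$ shows that $\int|\del_s\log J|\,ds\le C$, uniformly in $y$.

Thus $J$ is bounded above and below and has a limit as $s\to0$, and the Euclidean metric of $G$ is comparable to $ds^2+dy^2$. The Lipschitz map $G\circ\Phi$ extends to $s=0$. Since $|F-G|\le Cs$, the map $F\circ\Phi$ extends with the same boundary values. We also obtain
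\begin{equation}\label{distlog}
\log\tfrac1s-C\le\dist(\Phi(s,y),\cO)\le C\log\tfrac1s+C .
\end{equation}

\subsection{Proof of Theorem~\ref{trace}(a)}
Suppose that $\cE_w<\infty$. This always holds for $w=1$. By \eqref{hardy}, \eqref{distlog} and Fubini's theorem,
\begin{equation}\label{bulk}
\iint|\Ab|^2\,w(\log\tfrac1s)\,ds\,dy\le C+C\cE_w .
\end{equation}
Since $|\nb x|\ge1/2$, the horizontal unit tangent $T$ is a smooth function of the oriented tangent plane, and $|dT|\le C|\Ab|$. So $T(0,y)=\lim_{s\to0}T(s,y)$ exists for almost every $y$. By dominated convergence, the boundary curve has derivative $J(0,y)T(0,y)$. Its arclength $t$ is therefore a bi-Lipschitz function of $y$. For $0<h\le x_2$,
\[
|T(0,y+h)-T(0,y)|\le C\int_0^h\big(|\Ab|(s,y)+|\Ab|(s,y+h)\big)\,ds+C\int_y^{y+h}|\Ab|(h,y')\,dy' .
\]
Square this, multiply by $h^{-2}w(\log\frac1h)$, and integrate in $h$ and $y$. For the first term use Hardy's inequality, noting that $w(\log\frac1h)\le w(\log\frac1s)$ when $s\le h$. For the second use Cauchy--Schwarz. Both are bounded by a multiple of \eqref{bulk}. Since $w$ is doubling, we may change variables from $y$ to $t$, and we obtain $[T]_w<\infty$.

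The case $w=1$ shows that the mean oscillation of $T$ on short intervals is uniformly small. So there is $r_0>0$ such that each boundary curve satisfies
\begin{equation}\label{chord}
|\gamma(t)-\gamma(t')|\ge\tfrac12|t-t'|\qquad\text{for }|t-t'|\le r_0 .
\end{equation}
This proves (a) and the first assertion of the theorem. \qed

\subsection{Proof of Theorem~\ref{trace}(b)}
Heights and curvatures now refer to $F$, and we use $(s,t)$ as coordinates on the ends. By Rivi\`ere's theorem the ends have bounded geometry, and $|A|\to0$ at infinity. We work on a region $\{s\le x_3\}$ where $|\Ao|^2\le1/16$ and $|H|\le1/24$.

\medskip
\noindent{\bf Decay of the mean curvature:} The Willmore equation gives $\Delta|H|\ge-|H|/16$ weakly. From \eqref{conf},
\[
\Delta x^{3/4}=\tfrac34x^{3/4}\big(2\langle H,\del_x\rangle-2|\del_x^\perp|^2-\tfrac14|\nb x|^2\big)\le-\tfrac18x^{3/4}.
\]
The existence of this positive supersolution implies $\int|\nabla\varphi|^2\ge\frac18\int\varphi^2$ for $\varphi$ compactly supported in the region. For large $C$, the function $v=(|H|-Cx^{3/4})_+$ vanishes near $\{s=x_3\}$, lies in $L^2$, and satisfies $\Delta v\ge-v/16$. For any cutoff function $\chi$,
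\[
\tfrac18\int\chi^2v^2\le\int|\nabla(\chi v)|^2\le\tfrac1{16}\int\chi^2v^2+\int|\nabla\chi|^2v^2 .
\]
Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$ gives $v=0$. Thus $|H|\le Cx^{3/4}$.

\medskip
\noindent{\bf Barriers:} Let $\cL=\bar\Delta-\frac2x\langle\nb x,\nb\,\cdot\,\rangle$. For a function $\varphi$ on $\RR^n_+$, \eqref{conf} gives
\[
\cL\varphi=\operatorname{tr}_{T\Sigma}D^2\varphi-\tfrac2x\del_x\varphi+\tfrac2x\langle H,D\varphi\rangle .
\]
Fix $Q=\gamma(t_0)$. Let $\rho=|F-Q|$ and $\nu=(F-Q)/\rho$, and let $z=\langle F-Q,\mathbf e\rangle$ for a horizontal unit vector $\mathbf e$. The formula yields
\[
|\cL z|\le Cx^{-1/4},\qquad\cL x^{7/4}\le-2x^{-1/4},\qquad\cL\rho^2\le4|H|\rho/x,
\]
and, writing $\top$ for tangential projection,
\[
\cL(x\rho)\le2\langle\del_x^\top,\nu^\top\rangle-\frac x\rho|\nu^\top|^2-\frac{2\rho}x+\frac{4|H|\rho}x\le(4|H|-1)\frac\rho x .
\]
In particular $\cL(\rho^2+x\rho)<0$.

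Let $T_h$ be the mean of $T$ on $(t_0-h,t_0+h)$, and let $\beta(t_0,h)^2$ be the mean of $|T-T_h|^2$ on that interval. For small $h$, put
\[
M=M(t_0,h)=1+\sum_{i\ge0,\ 2^ih\le1}\frac{\beta(t_0,2^ih)}{2^ih},
\]
and take $\mathbf e\perp T_h$. We may assume $r_0\le1/2$. If $|t-t_0|\le2^jh\le1$, then
\[
|z(\gamma(t))|\le C2^jh\sum_{i\le j}\beta(t_0,2^ih)\le C(2^jh)^2M .
\]
By \eqref{chord}, $|z|\le CM(h^2+\rho^2)$ on the bottom side of the box $\{0\le s\le x_3,\ |t-t_0|\le r_0\}$. In this box $\rho\ge\max\{s/2,\ \frac12|t-t_0|-Cs\}$. So $\rho$ is bounded below on the other three sides, and the same inequality holds there. The maximum principle gives
\begin{equation}\label{height}
|z|\le CM(h^2+\rho^2+x\rho)+Cx^{7/4}\quad\text{in the box.}
\end{equation}

\medskip
\noindent{\bf From height to curvature:} This step follows an idea of Seppi \cite{S}, also used in \cite{B}. Choose $n-2$ orthonormal horizontal vectors perpendicular to $T_h$, with corresponding functions $z_i$, and put $\ell_i=z_i/x$. These satisfy
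\[
\nabla^2\ell_i=\ell_ig+\langle A,D\ell_i\rangle,\qquad\langle D\ell_i,D\ell_j\rangle=\delta_{ij}+\ell_i\ell_j,
\]
where $D$ now denotes the ambient hyperbolic gradient. Let $q=\Phi(h,t_0)$ and $\theta=Mh+h^{3/4}$, and suppose that $\theta$ is small. By \eqref{height}, $|\ell_i|\le C\theta$ on $\cB_1(q)$, and hence $|\Delta\ell_i|\le C\theta$ there. Interior $W^{2,4}$ estimates give $|\nabla\ell_i|\le C\theta$ on $\cB_{1/2}(q)$ and $\|\nabla^2\ell_i\|_{L^2(\cB_{1/2}(q))}\le C\theta$. The normal parts of the $D\ell_i$ thus form an almost orthonormal basis of the normal space, and so
\[
\|A\|_{L^2(\cB_{1/2}(q))}\le C\,(Mh+h^{3/4}).
\]
If $\theta$ is not small, this inequality is trivial.

We now integrate over $q$. Using \eqref{distlog}, and then \eqref{dil} to sum the series for $M$, we find
\[
\cE_w\le C+C\iint(M^2+h^{-1/2})\,w(\log\tfrac1h)\,dh\,dt_0
\le C+C\iint_{h<1}\frac{\beta(t_0,h)^2}{h^2}\,w(\log\tfrac1h)\,dh\,dt_0,
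\]
with a sum over the ends understood. Finally, $\int\beta(t_0,h)^2dt_0\le Ch^{-1}\iint_{|t-t'|<2h}|T(t)-T(t')|^2$. Integrating in $h$ bounds the last term by $C+C[T]_w^2$. \qed

\section{Examples}

It remains to prove Theorem~\ref{sharp}(b) and (c). We construct minimal discs in $\HH^3$ which contain a geodesic and twist about it, like a helicoid of variable pitch. They are obtained from a quadratic differential by solving the Gauss equation, as in Uhlenbeck \cite{U}.

\medskip
\noindent{\bf Construction:} Give the strip $\{\xi=t+i\vartheta:|\vartheta|<\pi/2\}$ its hyperbolic metric $g_0=|d\xi|^2/\cos^2\vartheta$. For a bounded function $\varrho\ge0$ on $\RR$, define the entire function
\[
h(\xi)=\pi^{-1/2}\int_\RR\varrho(s)\,e^{-(\xi-s)^2}ds .
\]
Then $|h(t+i\vartheta)|\le12\,h(t)$ on the strip, and $\int_\RR h=\int_\RR\varrho$. Assume that $h\le1/100$ on $\RR$. The tensor $A=\operatorname{Re}(ih\,d\xi^2)$ is trace-free and satisfies the Codazzi equation for every metric $g=e^{2u}g_0$. The Gauss equation is
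\[
\Delta_0u=-1+e^{2u}+e^{-2u}|h|^2\cos^4\vartheta .
\]
The constants $-\frac12\log2$ and $0$ are a subsolution and a supersolution. Let $u$ be the largest solution between them; it is invariant under $\xi\mapsto\bar\xi$. We obtain a minimal immersion into $\HH^3$, with complete metric and principal curvatures at most $1/4$ in modulus. By Epstein \cite{E}, a complete surface whose principal curvatures are at most $k<1$ in modulus is a properly embedded disc, and its closure is a closed disc bounded by a Jordan curve. Call this surface $Y$ and its boundary $\gamma$.

By symmetry the real axis is a geodesic of $g$, and $A(\del_t,\del_t)=0$ along it. It is therefore a geodesic of $\HH^3$. Place it on the vertical axis, so that it descends to the origin as $t\to+\infty$. The tangent planes of $Y$ along the axis are vertical. With a suitable orientation their direction $\Theta(t)$ satisfies $\Theta'=e^{-u}h$, so
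\begin{equation}\label{twist}
h\le\Theta'\le\sqrt2\,h .
\end{equation}

Put the poles at points $t_1,\dots,t_N$ of the axis, and let $d(t)=\min_i|t-t_i|$. Then
\[
\dist(\xi,\cO)\le d(t)+\log(2/\cos\vartheta),\qquad|A|^2d\mu\le Ch(t)^2\cos^2\vartheta\,dt\,d\vartheta .
\]
The doubling property and Jensen's inequality give
\begin{equation}\label{energy}
\cE_w(Y)\le C\int_\RR h(t)^2w(d(t))\,dt\le C\int_\RR\varrho(t)^2w(d(t))\,dt .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}(c)]
Put a pole at $t=0$, let $W(t)=\int_0^tds/w(s)$, and take $\varrho=\tau\,1_{\{t>0\}}/(w\,(1+W))$ with $\tau$ small. Since $W\to\infty$, we have $\int\varrho=\infty$ and $\int\varrho^2w=\tau^2$. So $\cE_w\le C\tau^2$, while $\Theta(t)\to\infty$.

The geodesic ray of $Y$ which leaves the axis orthogonally at height $x(t)$ has curvature $O(\tau)$ in $\HH^3$. For small $\tau$ its endpoint is therefore within $x(t)/10$ of the endpoint of the tangent geodesic of $\HH^3$, which is $\pm x(t)e^{i\Theta(t)}$. Hence $\gamma$ has no tangent line at the origin. An isometry makes $Y$ bounded in $\RR^3$.
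\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
For a bounded interval $I$, let $Z=\int_Idt/w(d(t))$ and take
\[
\varrho=\frac{2\zeta\,1_I}{Z\,w(d)} .
\]
Then $\int\varrho=2\zeta$ and $h\le2\zeta$, so the construction applies if $\zeta_0\le1/200$. By \eqref{energy}, $\cE_w\le C\zeta^2/Z$. If the poles are spread apart and $I$ is enlarged, $Z$ tends to $2N\int_0^\infty dt/w$, which is at least $N\Lambda/C$ since $w$ is doubling. We may thus arrange that $\cE_w<\e$.

We check that $\overline Y$ is $C^2$ and meets the boundary orthogonally. Since $h$ has Gaussian decay, $|A|\le Ce^{-2\dist_{g_0}(\xi,0)}$. Cauchy's estimates and interior estimates for $u$ give the same bound for $|\nabla A|$. In any half-space model in which $Y$ is bounded, it follows that $|A|+|\nabla A|\le Cx^2$. By Theorem~\ref{local}, $\overline Y$ is $C^1$. Moreover $|\Abo|\le Cx$, and the Codazzi equation gives $|\nb\Hb|\le Cx^{-2}(|A|+|\nabla A|)\le C$. So $\Ab$ extends continuously to the boundary, $\overline Y$ is $C^2$, and $\del_x^\perp=-x\Hb\to0$.

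Return to the model in which the axis is vertical. The tangent line of $\gamma$ at the origin has direction $\Theta(+\infty)$. Its asymptotic direction at infinity is that of the line $\ell$ through the origin with direction $\Theta(-\infty)$. By \eqref{twist} the angle between them lies in $[2\zeta,3\zeta]$. Let $\Psi$ be an isometry which fixes the origin and takes $\ell$ to a round circle, and consider the surfaces $\Psi(\lambda Y)$ as $\lambda\to0$. They all have the same weighted energy. Their boundaries converge to the circle in Hausdorff distance, while their common tangent line at the origin makes an angle at least $2\zeta$ with the circle. So their $\zeta$-Lipschitz radii at the origin tend to zero.

The lengths of these boundaries are bounded below, so normalizing the length to $100\pi$ requires a dilation by a factor which is bounded above. For small $\lambda$ the normalized surface belongs to $\cM$ and violates \eqref{liprad} with $P=Q=0$ and $R=1$.
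\end{proof}

\end{document}
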